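\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\lp}{\mathfrak{lp}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\begin{document}

\title{Double shuffle relations imply the pentagon equation\\ asymptotically in every depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

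\begin{abstract}
We prove an asymptotic converse to Furusho's theorem that associators satisfy the double shuffle relations. In every depth $r$ and weight $n\equiv r \bmod 2$, the solutions of the linearized double shuffle relations form a space whose dimension has order $n^{r-1}$. We show that those which solve the linearized pentagon equation have codimension $O(n^{r-3})$, and codimension zero if $r\le 5$. The proof rests on an identity for the Kirillov--Kostant--Souriau (KKS) bracket of a potential of the pentagon defect.
\end{abstract}

\section{Introduction}

Let $\psi(x,y)$ be a Lie polynomial over $\Q$. Its degree is called the weight, and its degree in $y$ is called the depth. The main defining relation of the Grothendieck--Teichm\"uller Lie algebra $\grt_1$ \cite{Dr} is the pentagon equation
\begin{equation}\label{eq:pentagon}
\begin{split}
\psi(t_{1z},t_{2z}+t_{zw})+\psi(t_{1w}+t_{zw},t_{2w})
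={}&\psi(t_{1z}+t_{1w},t_{2z}+t_{2w})\\
&+\psi(t_{1z},t_{zw})+\psi(t_{zw},t_{2w})
\end{split}
\end{equation}
in the Drinfeld--Kohno Lie algebra on the strands $1,z,w,2$. Furusho \cite{Fu} proved that $\grt_1$ is contained in Racinet's double shuffle Lie algebra $\dmr_0$ \cite{Ra}. The opposite inclusion is an open problem. Since the Deligne--Drinfeld conjecture is now a theorem \cite{OAI,Wi}, it is the missing step in the conjecture that the double shuffle relations give all relations between motivic multiple zeta values.

Alekseev, Naef and Ren \cite{ANR} obtained their coaction formula for holonomies of the Knizhnik--Zamolodchikov equation from a pentagon equation modulo $(t_{zw})^2$. This quotient is now well understood. It is closely related to the Kashiwara--Vergne equations \cite{Ku,HR}, and these amount to the double shuffle relations in which one factor of the harmonic product has depth one \cite{KM}. Modulo higher powers of $(t_{zw})$, the double shuffle relations are the vanishing of only a small part of the coefficients of \eqref{eq:pentagon} (see \cite{Fu,HR}). The problem is to control all the other coefficients.

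In this paper we do so in each fixed depth, up to an error of lower order in the weight. Consider Lie polynomials of depth $r\ge2$ and of degree $d\ge 1$ in $x$. Denote by $\lp_{r,d}$ the space of those which satisfy \eqref{eq:pentagon} modulo terms of higher depth, and by $\ls_{r,d}$ the space of those which satisfy the linearized double shuffle relations \cite{IKZ,Br}. One has
$$
\lp_{r,d}\subset \ls_{r,d},
$$
and both spaces vanish for odd $d$. Our first result is as follows:

\begin{Th}\label{Th:intro1}
Fix $r\ge 2$. There is a constant $c_r>0$ such that, for large even $d$,
\begin{equation}\label{eq:intro}
\dim\lp_{r,d}\ge c_r\,d^{\,r-1},\qquad
\dim\ls_{r,d}-\dim\lp_{r,d}=O(d^{\,r-3}).
\end{equation}
In particular, $\dim\lp_{r,d}/\dim\ls_{r,d}=1-O(d^{-2})$. If $r\le5$, then $\lp_{r,d}=\ls_{r,d}$ for all $d$.
\end{Th}

Theorem \ref{Th:main} below gives an explicit bound, and it treats every power of $(t_{zw})$ separately. Up to the same error, the pentagon equation modulo $(t_{zw})^{p+1}$ is equivalent to the relations in which one factor of the harmonic product has depth at most $p$. The case $p=1$ is the linearized coaction equation of \cite{ANR}.

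The proof has two steps. First, we write the pentagon defect as the derivative of a cyclic word, and we compute one KKS bracket of this cyclic word. As a result, the leading term of the defect is a $1$-cycle of a free Lie algebra. Second, we show that the double shuffle relations make the polynomials representing this cycle periodic. This bounds their degrees in several directions.

We also obtain a statement about the full double shuffle relations:

\begin{Th}\label{Th:intro2}
Fix $r\ge3$, and let $n\equiv r \bmod 2$ tend to infinity. Let $\mathcal D_{n,r}$ be the weight $n$ part of $\dmr_0$ modulo terms of depth greater than $r$. Then $\dim\mathcal D_{n,r}$ has order $n^{r-1}$, and the elements of $\mathcal D_{n,r}$ which satisfy \eqref{eq:pentagon} modulo terms of depth greater than $r$ form a subspace of codimension $O(n^{r-3})$.
\end{Th}

The equality $\lp_{r,d}=\ls_{r,d}$ is predicted by Brown's conjecture on depth-graded motivic multiple zeta values \cite{Br}. For $r\le3$ it follows from work of Zagier and of Goncharov \cite{Go}, which uses the cohomology of $\mathrm{GL}_2(\mathbb Z)$ and $\mathrm{GL}_3(\mathbb Z)$. In low weights it follows from the computations of Naef and Willwacher \cite{NW}. We know of no earlier comparison in the direction of \eqref{eq:intro} which holds in all depths.

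Our results fall short of the equality $\grt_1=\dmr_0$. We do not prove that the error in \eqref{eq:intro} vanishes for $r\ge6$, nor that every element of $\lp_{r,d}$ is the leading term of an element of $\grt_1$.

The paper is organized in the following way. In Section 2, we identify the linearized double shuffle relations with a projection of the pentagon equation. In Section 3, we recall the KKS bracket on cyclic words and construct the potential of the defect. Section 4 contains the main results, and Section 5 contains the proof of Theorem \ref{Th:main}.

\section{Projections of the pentagon equation}

In this Section, we write down the two systems of linearized equations, and we show that one of them is a projection of the other.

\subsection{Depth filtration}

Put $A_2=\Q\langle x,y\rangle$ and $A_3=\Q\langle x,y,t\rangle$, and identify
$$
x=t_{1z},\qquad y=t_{2z},\qquad t=t_{zw},\qquad X=t_{1w},\qquad T=t_{2w}.
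$$
Equation \eqref{eq:pentagon} takes place in the Lie algebra $\ft_{2,2}=\Lie(x,y,t)\rtimes\Lie(X,T)$ of \cite{ANR}. We give $y,t,T$ depth one and $x,X$ depth zero. This defines a decreasing filtration on $\ft_{2,2}$. The only structure relation which is not homogeneous is $[X,x]=[x,t]$. Hence the associated graded Lie algebra is the semi-direct product defined by the derivations
\begin{equation}\label{eq:XT}
\begin{array}{llll}
X: & x\mapsto0, & y\mapsto 0, & t\mapsto[t,x],\\
T: & x\mapsto0, & y\mapsto [y,t], & t\mapsto[t,y].
\end{array}
\end{equation}
From now on we work in this graded Lie algebra. It acts on $A_3$, with $x,y,t$ acting by left multiplication and $X,T$ by the derivations \eqref{eq:XT}. For $\psi\in\Lie(x,y)$, put
$$
c(\psi)=\psi(x+X,y+T)-\psi(X,T)=\psi(x+X,y+T)\cdot 1\ \in\Lie(x,y,t).
$$

\begin{Def}
Let $\psi$ have depth $r$ and degree $d\ge1$ in $x$. Its \textbf{pentagon defect} is
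\begin{equation}\label{eq:alpha}
\alpha=\psi(x,y+t)-\psi(x,t)-c(\psi)\ \in\Lie(x,y,t).
\end{equation}
We write $\alpha_j$ for the component of degree $j$ in $t$. For $r\ge2$, the space $\lp_{r,d}$ consists of all $\psi$ with $\alpha=0$.
\end{Def}

The element $\alpha$ is the depth $r$ part of the difference of the two sides of \eqref{eq:pentagon}. Indeed, the depth $r$ part of $\psi(X+t,T)$ is $\psi(X,T)$, and $\psi(t,T)$ has depth $r+d>r$.

\subsection{Linearized double shuffle relations}

We encode elements of $A_2$ of depth $r$ by polynomials:
\begin{equation}\label{eq:encode}
x^{e_0}yx^{e_1}\cdots yx^{e_r}\ \longleftrightarrow\ x_0^{e_0}x_1^{e_1}\cdots x_r^{e_r}.
\end{equation}
The same rule applies to words in $A_3$ with a fixed sequence of letters $y$ and $t$. Lie elements of positive depth are annihilated by the derivation $x\mapsto1$, $y,t\mapsto 0$. Therefore their polynomials are invariant under a simultaneous translation of all variables.

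Let $P$ be the polynomial of $\psi$. We regard its list of arguments as a word, we extend $P$ linearly to sums of words, and we denote the shuffle product by $\sh$.

\begin{Def}
For $r\ge2$, the space $\ls_{r,d}$ consists of all Lie polynomials $\psi$ of depth $r$ and degree $d$ in $x$ such that
\begin{equation}\tag{$S_j$}
P\big((x_0\dots x_{j-1})\sh(x_j\dots x_{r-1}),\,x_r\big)=0
\end{equation}
for $j=1,\dots,r-1$. For $r\ge 1$, the space $\fs_{r,d}$ consists of all Lie polynomials of the same bidegree for which $P$ is invariant under cyclic permutations of $x_0,\dots,x_r$.
\end{Def}

One usually puts $x_r=0$ in $(S_j)$, which is equivalent by translation invariance. We will use two standard facts \cite{IKZ,Br}. If the lowest depth term of a homogeneous element of $\dmr_0$ has depth $r\ge 2$, then it belongs to $\ls_{r,d}$. Furthermore, $\ls_{r,d}=0$ for odd $d$.

\begin{Lemma}\label{lem:cyclic}
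We have $\ls_{r,d}\subset\fs_{r,d}$.
\end{Lemma}

\begin{proof}
We may assume that $d$ is even. Since $\psi$ is a Lie polynomial, reversing all arguments multiplies $P$ by $(-1)^{r+d-1}$. By the relations $(S_j)$, reversing the first $r$ arguments multiplies it by $(-1)^{r-1}$. Hence $P(x_r,x_0,\dots,x_{r-1})=(-1)^dP(x_0,\dots,x_r)$.
\end{proof}

\subsection{Projection to ordered words}

Let $I\subset A_3$ be the ideal spanned by words in which some $y$ stands to the left of some $t$. It is stable under $X$ and $T$. The quotient $A_3/I$ has a basis of words in which $j$ letters $t$ are followed by $q$ letters $y$, with powers of $x$ in between. We denote the corresponding variables by $a_1,\dots,a_j,b_0,\dots,b_q$. Thus $b_0$ records the power of $x$ between the last $t$ and the first $y$.

The next statement is a depth-graded form of the description of the double shuffle relations in \cite{Fu} and \cite[Theorem A]{HR}. We give a direct proof.

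\begin{Prop}\label{prop:projection}
We have $\alpha_0=\alpha_r=0$. For $1\le p\le r-1$, the relations $(S_1),\dots,(S_p)$ hold if and only if $\alpha_1,\dots,\alpha_p\in I$. Moreover, $(S_1)$ is equivalent to $\alpha_1=0$.
\end{Prop}

\begin{proof}
Let $f$ be a word in $x,t$ which is empty or ends with $t$, and let $w\in A_2$. Modulo $I$, formulas \eqref{eq:XT} give
\begin{align*}
(x+X)\cdot f x^e y w&=f x^{e+1}yw,\\
(y+T)\cdot f x^e y w&=f\,y\,x^eyw-f x^e\,t\,yw .
\end{align*}
We also have $(x+X)\cdot x^e=x^{e+1}$ and $(y+T)\cdot x^e=yx^e$. Now let a word \eqref{eq:encode} act on $1$, reading it from the right. The variable $x_r$ becomes $b_q$, and $x_0$ becomes $b_0$. Each of $x_{r-1},\dots,x_1$ in turn is either placed at the beginning of the list of $b$'s, or placed with a minus sign at the end of the list of $a$'s. Consequently, $c(\psi)$ has no component with $q=0$. For $q\ge1$, its component is
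$$
(-1)^jP\big(b_0,\,(a_j\dots a_1)\sh B,\,b_q\big),\qquad B=b_1\dots b_{q-1}.
$$
The corresponding component of $\psi(x,y+t)$ is $P(a_1,\dots,a_j,b_0,B,b_q)$. This shows that $\alpha_0=\alpha_r=0$.

Next, we use the identity of words
$$
a_1\dots a_j\,b_0\,B=\sum_{i=0}^j(-1)^{j-i}(a_1\dots a_i)\sh\Big(b_0\big((a_j\dots a_{i+1})\sh B\big)\Big).
$$
It is proved by induction on $j$. For $j\ge 1$, the words on the right which begin with $b_0$ cancel by the antipode identity of the shuffle algebra, and those which begin with $a_1$ add up to the left hand side. Hence, for $1\le j\le r-1$, the class of $\alpha_j$ modulo $I$ is
\begin{equation}\label{eq:alphaj}
\sum_{i=1}^j(-1)^{j-i}P\Big((a_1\dots a_i)\sh\big(b_0((a_j\dots a_{i+1})\sh B)\big),\,b_q\Big).
\end{equation}
The term $i=j$ is the left hand side of $(S_j)$, and the term $i<j$ vanishes if $(S_i)$ holds. The second claim follows by induction on $p$.

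Finally, $\alpha_1$ is a Lie element linear in $t$, so $\alpha_1=h(\ad_x,\ad_y)\,t$ for some $h\in A_2$. The words in $\alpha_1$ which begin with $t$ add up to $t\,S(h)$, where $S$ is the antipode. None of these words lies in $I$. Therefore $\alpha_1\in I$ implies $h=0$.
\end{proof}

In particular, $\lp_{r,d}\subset\ls_{r,d}$.

\begin{Rem}
Putting $j=1$ and $a_1=0$ in \eqref{eq:alphaj}, we find $S(h)=\bar\mu_y(\psi)+d^R_y(\psi)$. Here $\bar\mu_y$ replaces a subword $yy$ by $y$ in all possible ways, and the Fox derivative $d^R_y$ removes an initial $y$. Thus $\alpha_1=0$ is the lowest depth part of the linearized coaction formula \cite[Theorem 1.1]{ANR} for the straight path.
\end{Rem}

\section{The KKS bracket and the potential of the defect}

In this Section, we express $\alpha$ as the derivative of a cyclic word $\beta$, and we prove the identity for $\beta$ which drives the rest of the paper.

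\subsection{The KKS bracket on cyclic words}

Let $|A_3|=A_3/[A_3,A_3]$. For a generator $g$, the cyclic derivative is $\partial_g|w|=\sum_{w=w_1gw_2}w_2w_1$. Every $H\in|A_3|$ satisfies
\begin{equation}\label{eq:moment}
[x,\partial_xH]+[y,\partial_yH]+[t,\partial_tH]=0 .
\end{equation}
We use the double Poisson bracket which is the KKS bracket on $y$ and $t$ and which vanishes on $x$ (see \cite{VdB,ANR}). It assigns to $H$ the derivation
$$
D_H:\quad x\mapsto0,\qquad y\mapsto[y,\partial_yH],\qquad t\mapsto[t,\partial_tH],
$$
and it induces on $|A_3|$ the Lie bracket
$$
\{H,H'\}=D_H(H')=\big|\,y\,[\partial_yH,\partial_yH']\,\big|+\big|\,t\,[\partial_tH,\partial_tH']\,\big| .
$$
Differentiating this formula and using the symmetry of second derivatives, we get
\begin{equation}\label{eq:gradient}
\partial_g\{H,H'\}=D_H(\partial_gH')-D_{H'}(\partial_gH)+[\partial_gH,\partial_gH'],\qquad g=y,t.
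\end{equation}
It follows that $H\mapsto(\partial_tH,D_H)$ is a Lie homomorphism to $A_3\rtimes\mathrm{Der}(A_3)$. It sends $|tx|$ to $(x,X)$ and $|ty|$ to $(y,T)$.

For $\varphi\in\Lie(x,y)$, let $H_\varphi=\varphi(|tx|,|ty|)$ be its value in the Lie algebra $|A_3|$. Every word in $H_\varphi$ contains $t$, and
\begin{equation}\label{eq:braid}
\partial_tH_\varphi=c(\varphi),\qquad XH_\varphi=H_{[x,\varphi]},\qquad TH_\varphi=H_{[y,\varphi]} .
\end{equation}

\subsection{The potential}

Let $\psi\in\fs_{r,d}$, and put
$$
F=\frac{1}{r+1}\,|y\psi|,\qquad \Lambda=\partial_xF .
$$
Cyclic invariance of $P$ means that $\partial_yF=\psi$. By \eqref{eq:moment},
\begin{equation}\label{eq:special}
[x,\Lambda]+[y,\psi]=0 .
\end{equation}

\begin{Lemma}
The element $\Lambda$ is a Lie polynomial.
\end{Lemma}

\begin{proof}
Since $[x,\Lambda]$ is primitive, $\Delta\Lambda-\Lambda\otimes1-1\otimes\Lambda$ commutes with $\Delta x$. This element has positive depth. In the encoding \eqref{eq:encode}, the commutator with $\Delta x$ acts on each component of positive depth as multiplication by a nonzero linear form. Hence $\Lambda$ is primitive.
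\end{proof}

\begin{Def}
The \textbf{potential} of the defect is
$$
\beta=F(x,y+t)-F(x,y)-F(x,t)-H_\psi\ \in|A_3|.
$$
\end{Def}

The comparison of a braid with the coboundary of a special derivation goes back to \cite{Dr,AT}. What we need from it is part (2) of the following statement.

\begin{Prop}\label{prop:potential}
Let $\psi\in\fs_{r,d}$ with $d\ge 1$.
\begin{enumerate}
\item[(1)] Every word in $\beta$ contains $t$, and $\partial_t\beta=\alpha$.
\item[(2)] We have
\begin{equation}\label{eq:key}
T\beta=X\big(H_\Lambda-|t\,\Lambda(x,y)|+|y\,\Lambda(x,t)|\big).
\end{equation}
\item[(3)] If $d$ is even, then $\beta$ is invariant under the exchange of $y$ and $t$.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (1) follows from \eqref{eq:alpha} and \eqref{eq:braid}. For part (2), note that $T$ annihilates $x$ and $y+t$, and hence it annihilates $F(x,y+t)$. For the remaining terms, equations \eqref{eq:braid} and \eqref{eq:special} give
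\begin{align*}
TF(x,y)&=|\psi(x,y)\,[y,t]|=|t\,[x,\Lambda(x,y)]|=X|t\,\Lambda(x,y)|,\\
TF(x,t)&=|\psi(x,t)\,[t,y]|=|y\,[x,\Lambda(x,t)]|=-X|y\,\Lambda(x,t)|,\\
TH_\psi&=H_{[y,\psi]}=-H_{[x,\Lambda]}=-XH_\Lambda .
\end{align*}
For part (3), the exchange of $y$ and $t$ is an automorphism of the Lie algebra $|A_3|$. The element $|tx|+|yx|$ is central, because its derivation is inner. Therefore $H_\psi$ is mapped to
$$
\psi(|yx|,|ty|)=\psi(-|tx|,|ty|)=(-1)^dH_\psi .
$$
The sum of the other three terms of $\beta$ is symmetric.
\end{proof}

\section{Main results}

In this Section, we state the comparison theorem, we bound the number of solutions from below, and we deduce Theorems \ref{Th:intro1} and \ref{Th:intro2}.

\subsection{The pentagon equation modulo powers of $(t_{zw})$}

For $1\le p\le r-1$, define
$$
\ls^{(p)}_{r,d}=\{\psi\in\fs_{r,d}\mid (S_1),\dots,(S_p)\text{ hold}\},\qquad
\lp^{(p)}_{r,d}=\{\psi\in\fs_{r,d}\mid \alpha\in(t)^{p+1}\}.
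$$
By Proposition \ref{prop:projection}, we have $\lp^{(p)}_{r,d}\subset\ls^{(p)}_{r,d}$, with equality for $p=1$. By Lemma \ref{lem:cyclic}, for $p=r-1$ these spaces are $\lp_{r,d}$ and $\ls_{r,d}$. The spaces $\lp^{(p)}_{r,d}$ are similar in spirit to the filtration of the Kashiwara--Vergne Lie algebra by loop order in \cite{SW,Fe}.

\begin{Th}\label{Th:main}
For all $r\ge2$, $d\ge1$ and $1\le p\le r-1$, we have
\begin{equation}\label{eq:bound}
\dim\ls^{(p)}_{r,d}-\dim\lp^{(p)}_{r,d}\ \le\ \sum_{j=2}^{p}\binom{r}{j}(r-j)^{j+1}\binom{d+r-j-1}{r-j-1}.
\end{equation}
For fixed $r$, the right hand side is $O(d^{\,r-3})$. Furthermore, $\ls_{r,d}=\lp_{r,d}$ for $r\le5$.
\end{Th}

The proof is given in Section 5.

\subsection{The number of solutions}

Recall the Ihara bracket
$$
\{\psi,\psi'\}=D_\psi\psi'-D_{\psi'}\psi+[\psi,\psi'],\qquad D_\psi:\ x\mapsto0,\quad y\mapsto[y,\psi].
$$
Let $\fg=\bigoplus\fg_{r,d}$ be the Lie algebra generated under this bracket by the elements $\ad_x^{2k}y$, $k\ge1$. These elements are the lowest depth terms of elements of $\grt_1$ \cite{Dr}, and the bracket is homogeneous for depth. Hence every nonzero element of $\fg_{r,d}$ is the lowest depth term of an element of $\grt_1$. In particular, $\fg_{r,d}\subset\lp_{r,d}$ for $r\ge2$.

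\begin{Prop}\label{prop:lower}
For every $r\ge1$ there is $c_r>0$ such that $\dim\fg_{r,d}\ge c_rd^{\,r-1}$ for all large even $d$.
\end{Prop}

\begin{proof}
The case $r=1$ is clear. Let $r\ge2$ and $N=\lfloor(d-2)/3\rfloor$. By induction on $r$, it suffices to show that the map
$$
\bigoplus_{2\le e\le N,\ e\text{ even}}\fg_{r-1,e}\to\fg_{r,d},\qquad(\theta_e)\mapsto\sum_e\{\ad_x^{d-e}y,\theta_e\}
$$
is injective. By \eqref{eq:gradient}, the Ihara bracket of two elements $\psi,\psi'$ with cyclically invariant polynomials equals $\partial_y|y[\psi,\psi']|$. Thus all elements of $\fg$ have cyclically invariant polynomials. If $P_e$ is the polynomial of $\theta_e$, then the polynomial of the image is the sum of the $r+1$ cyclic permutations of
$$
f=\sum_e(x_0-x_1)^{d-e}\big(P_e(x_1,x_2,\dots,x_r)-P_e(x_0,x_2,\dots,x_r)\big).
$$

Assume that this sum vanishes. Each nontrivial cyclic permutation of $f$ has degree at most $N$ in $x_0$ or in $x_1$. So the same is true for every monomial of $f$. The coefficient in $f$ of a monomial in $x_2,\dots,x_r$ is therefore a binary form with at most $2N+2$ terms. It is divisible by $(x_0-x_1)^{d-N}$, and $d-N\ge2N+2$. By the Vandermonde determinant, a nonzero polynomial with $M$ terms cannot vanish to order $M$ at $1$. Hence $f=0$.

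Put $h=x_0-x_1$. The equation $f=0$ says that $\sum_eh^{d-e}P_e(x_1,\dots,x_r)$ is periodic in $x_1$ with period $h$. So each $P_e$ is independent of its first argument. By cyclic invariance it is constant, and it vanishes because $e>0$.
\end{proof}

Theorem \ref{Th:intro1} follows from Proposition \ref{prop:lower} and from Theorem \ref{Th:main} with $p=r-1$.

\subsection{Application to the double shuffle Lie algebra}

We use the sign convention for which $\grt_1\subset\dmr_0$.

\begin{proof}[Proof of Theorem \ref{Th:intro2}]
Let $\mathcal D'\subset\mathcal D_{n,r}$ be the subspace of elements without terms of depth less than $r$. The lowest depth of an element of weight $n$ in $\dmr_0$ cannot be $r-1$, since $n-r+1$ is odd. Lie polynomials of weight $n$ and depth $j$ span a space of dimension $O(n^{j-1})$. Summing over $j\le r-2$, we see that $\mathcal D'$ has codimension $O(n^{r-3})$.

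Since $\grt_1\subset\dmr_0$, we have
$$
\fg_{r,n-r}\subset\mathcal D'\subset\ls_{r,n-r}.
$$
By Proposition \ref{prop:lower}, $\dim\mathcal D_{n,r}$ has order $n^{r-1}$. An element of $\mathcal D'$ satisfies \eqref{eq:pentagon} modulo depth greater than $r$ if and only if it lies in $\lp_{r,n-r}$. By Theorem \ref{Th:main}, this condition has codimension $O(n^{r-3})$.
\end{proof}

\section{Proof of Theorem \ref{Th:main}}

In this Section, we study the first nonzero component $\alpha_j$ of the defect. We show that it lies in a small space, and that it cannot exist in depth at most five.

\subsection{The leading term of the defect}

We identify the part of $A_3$ of degree $k-1$ in $t$ with $A_2^{\otimes k}$ by
$$
w_1\,t\,w_2\cdots t\,w_k\ \longleftrightarrow\ w_1\otimes w_2\otimes\dots\otimes w_k .
$$
For $g=x,y$, let $\ad_g=\sum_{i=1}^k\ad_g^{(i)}$ be the diagonal adjoint action on $A_2^{\otimes k}$.

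\begin{Prop}\label{prop:cycle}
Let $\psi\in\fs_{r,d}$, and assume that $\alpha_j=0$ for $j<k-1$. Then $G=\alpha_{k-1}\in A_2^{\otimes k}$ is invariant under cyclic permutations of the factors, and
\begin{equation}\label{eq:cycle}
\ad_y(G)\in\ad_x(A_2^{\otimes k}).
\end{equation}
If in addition $\alpha_{k-1}\in I$, then $G$ has no terms in which all letters $y$ lie in the same factor.
\end{Prop}

\begin{proof}
A cyclic word $H$ of degree $l\ge 1$ in $t$ is recovered from its derivative as $H=|t\,\partial_tH|/l$. By Proposition \ref{prop:potential}(1), $\beta$ has no terms of degree less than $k$ in $t$, and $G=\partial_t\beta_k$, where $\beta_k$ is the component of degree $k$. This gives cyclic invariance.

By \eqref{eq:gradient}, for any $H\in|A_3|$ we have
\begin{align*}
\partial_t(XH)&=X(\partial_tH)+[x,\partial_tH],\\
\partial_t(TH)&=T(\partial_tH)+[y,\partial_tH]-[y,\partial_yH].
\end{align*}
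Let $H$ have degree $l$ in $t$. Then the first expression is $\ad_x(\partial_tH)$, and it has degree $l-1$ in $t$. The second expression is $\ad_y(\partial_tH)$ plus terms of degree $l$ in $t$. Now apply $\partial_t$ to \eqref{eq:key} and take the component of degree $k-1$ in $t$. This gives \eqref{eq:cycle}.

Finally, $\alpha_{k-1}\in I$ means that $G$ has no terms with all letters $y$ in the last factor. By cyclic invariance, the same holds for every factor.
\end{proof}

Condition \eqref{eq:cycle} says that $G$ is the $y$-component of a $1$-cycle of $\Lie(x,y)$ with coefficients in $A_2^{\otimes k}$.

\subsection{Periodicity}

Let $\nabla_i$ be the derivation $x\mapsto1$, $y\mapsto0$ acting on the $i$-th factor of $A_2^{\otimes k}$. It commutes with $\ad_x$ and $\ad_y$. In the encoding \eqref{eq:encode}, it generates the simultaneous translation of the variables of the $i$-th factor.

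Fix $i$. For $G\in A_2^{\otimes k}$ of degree $s$ in $y$, write $G=\sum_{m=0}^sG_m$, where $G_m$ has exactly $m$ letters $y$ outside the $i$-th factor. For each distribution of these $m$ letters among the other factors, $G_m$ has a component
$$
g(b_0,\dots,b_q;\mathbf c),\qquad q=s-m .
$$
Here $b_0,\dots,b_q$ are the variables of the $i$-th factor, and $\mathbf c$ stands for all the other variables. Let $V(\mathbf c)$ be the sum, over the other factors, of the first variable minus the last variable of that factor. If $m\ge1$, then $V$ is a nonzero linear form.

\begin{Lemma}\label{lem:rotation}
Let $G$ satisfy \eqref{eq:cycle}, let $m\ge1$, and assume that $G_0=\dots=G_{m-1}=0$. Then every component $g$ of $G_m$ satisfies
\begin{equation}\label{eq:rotation}
g(b_0,b_1,\dots,b_q;\mathbf c)=g(b_1,\dots,b_q,b_0+V;\mathbf c).
\end{equation}
Moreover, $\nabla_iG_m=0$.
\end{Lemma}

\begin{proof}
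Consider the part of \eqref{eq:cycle} with the given distribution of $m$ letters $y$ outside the $i$-th factor. The operators $\ad_y^{(l)}$ with $l\ne i$ do not contribute, because $G_{m-1}=0$. The operator $\ad_y^{(i)}$ contributes
$$
g(b_1,\dots,b_{q+1};\mathbf c)-g(b_0,\dots,b_q;\mathbf c).
$$
On this component, $\ad_x$ is multiplication by $b_0-b_{q+1}+V$. Putting $b_{q+1}=b_0+V$, we obtain \eqref{eq:rotation}. Applying \eqref{eq:rotation} $q+1$ times gives
$$
g(b_0+V,\dots,b_q+V;\mathbf c)=g(b_0,\dots,b_q;\mathbf c).
$$
Thus $\lambda\mapsto g(b_0+\lambda,\dots,b_q+\lambda;\mathbf c)$ is a polynomial over the field $\Q(b_0,\dots,b_q,\mathbf c)$ with the nonzero period $V$. Such a polynomial is constant.
\end{proof}

\begin{Prop}\label{prop:nilpotent}
Let $G\in A_2^{\otimes k}$ have degree $s\ge1$ in $y$ and satisfy \eqref{eq:cycle}. Assume that $G$ has no terms in which all letters $y$ lie in the same factor. Then $\nabla_i^{\,s}G=0$ for every $i$.
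\end{Prop}

\begin{proof}
Fix $i$. We prove by induction on $m$ that $\nabla_i^mG_l=0$ for all $l\le m$. For $m=0$ this is the hypothesis. For $m\ge1$, the element $\nabla_i^{m-1}G$ satisfies \eqref{eq:cycle}, and its components with $l<m$ vanish. Lemma \ref{lem:rotation} gives $\nabla_i^mG_m=0$. The case $m=s$ is the claim.
\end{proof}

\subsection{The dimension estimate}

Let $L_j\subset\ls^{(p)}_{r,d}$ be the subspace defined by $\alpha\in(t)^j$. By Proposition \ref{prop:projection},
$$
\ls^{(p)}_{r,d}=L_2\supset L_3\supset\dots\supset L_{p+1}=\lp^{(p)}_{r,d}.
$$
Fix $2\le j\le p$, and put $k=j+1$ and $s=r-j\ge1$. The map $\psi\mapsto G=\alpha_j$ is injective on $L_j/L_{j+1}$. By Proposition \ref{prop:projection}, we have $\alpha_j\in I$. By Propositions \ref{prop:cycle} and \ref{prop:nilpotent}, $G$ is annihilated by $\nabla_1^s,\dots,\nabla_k^s$.

There are $\binom{s+k-1}{k-1}=\binom rj$ ways to distribute $s$ letters $y$ among $k$ factors. For each of them, the component of $G$ is a homogeneous polynomial of degree $d$ in $k+s$ variables. As coordinates, we take the first variable of each factor and the $s$ differences of consecutive variables within the factors. In these coordinates, $\nabla_i$ is the partial derivative in the first variable of the $i$-th factor. Hence the polynomial has degree less than $s$ in each of these $k$ variables. The space of such polynomials has dimension at most $s^k\binom{d+s-1}{s-1}$. We conclude that
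$$
\dim L_j/L_{j+1}\le\binom rj(r-j)^{j+1}\binom{d+r-j-1}{r-j-1}.
$$
Summing over $j$ gives \eqref{eq:bound}.

\subsection{Depth at most five and conclusion}

Let $\psi\in\ls_{r,d}$, where we may assume that $d$ is even. Since $\alpha_0=\alpha_1=0$, every word in $\beta$ contains at least three letters $t$. By Proposition \ref{prop:potential}(3), it also contains at least three letters $y$. The total number of these letters is $r+1$. Hence $\beta=0$ for $r\le4$.

Let $r=5$. Then $\alpha=\alpha_2=G\in A_2^{\otimes3}$, and $G$ has degree $3$ in $y$. A component $g$ of $G$ corresponds to a cyclic arrangement of three $y$'s and three $t$'s, with one variable in each of the six gaps. Define the momentum of a letter as the variable on its left minus the variable on its right. Since $\alpha$ is a Lie element, $g$ is a polynomial in the momenta $v_1,v_2,v_3$ of the $y$'s and $u_1,u_2,u_3$ of the $t$'s. The only relation between the momenta is that their sum is zero. Put
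$$
v_0=-v_1-v_2-v_3=u_1+u_2+u_3 .
$$
Whenever Lemma \ref{lem:rotation} applies to a factor whose letters $y$ have momenta $v_1,\dots,v_q$, it says the following:
\begin{itemize}
\item[($*$)] $g$ is a polynomial in $v_1,v_2,v_3$ and in the momentum of the letter $t$ which is not adjacent to this factor. It is invariant under cyclic permutations of $(v_0,v_1,\dots,v_q)$, the remaining arguments being fixed.
\end{itemize}
By the symmetry of $\beta$, the same statement holds with the roles of $y$ and $t$ exchanged. There are three kinds of arrangements.

The components of type $yyyttt$ vanish by Propositions \ref{prop:projection} and \ref{prop:cycle}.

Next, consider $yytytt$ and $yyttyt$. Let $v_1,v_2$ be the momenta of the block $yy$, labeled so that $v_1$ belongs to the letter which is not adjacent to the block $tt$. Let $u_1$ be the momentum of the letter $t$ which is not adjacent to $yy$. By ($*$) with $m=1$, we have $g=g(v_0,v_1,v_2,u_1)$, and this polynomial is cyclically invariant in its first three arguments. By the symmetric statement, $g$ is a polynomial in $u_1,u_2,u_3,v_1$. Hence it is independent of $v_2$, and by cyclic invariance it depends on $u_1$ alone. In the same way, it depends on $v_1$ alone. So $g$ is constant, and it vanishes because $d>0$.

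Finally, consider $ytytyt$. All other components vanish, so ($*$) applies to each of the three factors, with $m=2$ and $q=1$. It shows that $g$ depends only on $v_1,v_2,v_3$. By symmetry, it depends only on $u_1,u_2,u_3$, and therefore only on $v_0$. By ($*$) it is also invariant under the exchange of $v_0$ and $v_1$, so $g=0$.

Thus $\alpha=0$ for $r\le5$, and Theorem \ref{Th:main} is proved. \qed

\end{document}
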